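\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\SDiff}{SDiff}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}
\newcommand{\calH}{\mathcal H}
\newcommand{\calE}{\mathcal E}
\newcommand{\Lieg}{\mathfrak g}
\newcommand{\Lieh}{\mathfrak h}
\newcommand{\real}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}

\title[The Rashevski{\u\i}-Chow theorem in infinite dimensions]{The Rashevski{\u\i}-Chow theorem on infinite-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

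\begin{document}

\begin{abstract}
We prove the Rashevski{\u\i}-Chow theorem, with exact controllability as its conclusion, on Banach manifolds and on manifolds modeled on tame Fr\'echet spaces. On Banach manifolds the classical statement holds unchanged, together with the H\"older estimate for the distance. In the tame case we require the brackets to generate with a bounded loss of derivatives. Any two points are then joined by a Lipschitz horizontal curve, even if the horizontal vector fields have no flows, and by a smooth horizontal curve if they have tame flows. Two counterexamples show that neither tameness requirement can be omitted. As an application, every volume-preserving diffeomorphism of a closed manifold that is isotopic to the identity is reached by a smooth incompressible flow tangent to any prescribed bracket generating distribution.
\end{abstract}

\maketitle

\section{Introduction}

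The purpose of this paper is to find out when non-holonomic constraints on an infinite-dimensional manifold allow motion from any point to any other. Let $\calH$ be a sub-bundle of the tangent bundle of a connected manifold $M$. Write $\calH^s_m$ for the span at $m$ of the brackets of length at most $s$ of local sections of $\calH$, and put $\Lie_m\calH=\bigcup_s\calH^s_m$. One calls $\calH$ {\it bracket generating} if $\Lie_m\calH=T_mM$ for all $m$. In finite dimensions, the theorem of Rashevski{\u\i} and Chow \cite{Chow,Ras} says that any two points are then joined by a {\it horizontal} curve, that is, a curve tangent to $\calH$. Sub-Riemannian geometry starts from this fact, see \cite{Mon}.

Grong, Markina and Vasil'ev \cite{GMV} developed sub-Riemannian geometry in infinite dimensions and posed the problem of extending this theorem. The general results available give {\it approximate} controllability: the set of reachable points is dense. See \cite{DS,HL,Led} for Banach spaces and Hilbert manifolds, and \cite{KM} for complete vector fields on convenient manifolds. Arguill\`ere \cite{Arg} obtained exact controllability on Banach manifolds under a stronger hypothesis, in which all entries but one of each bracket come from a fixed finite set of vector fields. He recorded the case of a bracket generating distribution as open.

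Beyond Banach manifolds, the exact results known to us concern particular structures. They include two distributions of finite codimension on $\Diff S^1$ and the Virasoro-Bott group \cite{GMV}, the theorem of Agrachev and Caponigro \cite{AC} on families of vector fields that are modules over the smooth functions, its extensions \cite{AT,GS}, and a recent result on gradient fields \cite{AG}.

Our results are arranged as follows. Section~2 fixes the conventions and describes two motivating examples. In Section~3 we define tamely bracket generating distributions and prove the main result, Theorem~\ref{th:main}. Such a distribution is always exactly controllable by Lipschitz curves, and it is exactly controllable by smooth curves if it has tame flows. We deduce that the classical theorem holds verbatim on all Banach manifolds (Theorem~\ref{th:Banach}). On Fr\'echet manifolds the verbatim statement is false. It may also happen that Lipschitz horizontal curves join all points while $C^1$ horizontal curves are confined to subspaces of infinite codimension (Theorem~\ref{th:counter}). Section~4 treats invariant distributions on Lie groups. In Section~5 we prove the incompressible counterpart of the Agrachev-Caponigro theorem (Theorem~\ref{th:SDiff}) and consider constraints on the Fourier spectrum (Theorem~\ref{th:torus}).

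The proof combines the classical commutators of flows with the smoothing method of Nash and Moser, see \cite{Ham}. Commutators take the place of Newton's step, and no linearized operator is inverted. In Banach spaces, the use of higher order variations in such an iteration is familiar from the inverse mapping theorems of Frankowska \cite{Fr}.

\section{Motivation}

We begin with conventions. We write $I=[0,1]$. By a {\it tame space} we mean a Fr\'echet space $E$ defined by norms $\|\cdot\|_0\le\|\cdot\|_1\le\dots$ and equipped with linear operators $S_\Lambda\colon E\to E$, $\Lambda\ge1$, such that
\begin{equation}\label{eq:smoothing}
\|S_\Lambda v\|_l\le C_l\Lambda^{l-k}\|v\|_k,\qquad \|v-S_\Lambda v\|_k\le C_l\Lambda^{k-l}\|v\|_l,\qquad k\le l.
\end{equation}
These imply the interpolation inequality
\begin{equation}\label{eq:interp}
\|v\|_k\le C_l\|v\|_0^{1-k/l}\|v\|_l^{k/l},\qquad k\le l.
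\end{equation}
Banach spaces are tame, with $S_\Lambda=\id$, and so are the spaces of smooth sections of vector bundles over closed manifolds. Following \cite{Ham}, a continuous map $F$ between open subsets of tame spaces is {\it tame} if every point has a neighborhood on which
$$\|F(x)\|_k\le C_k(1+\|x\|_{k+r})$$
for some $r$ and all $k$. It is {\it smooth tame} if it is smooth and all the maps $(x,w_1,\dots,w_l)\mapsto D^lF(x)(w_1,\dots,w_l)$ are tame. Compositions of smooth tame maps are smooth tame.

A curve $\gamma$ is {\it absolutely continuous} if in local charts it is the indefinite integral of a function $\dot\gamma$ that is Bochner integrable in each norm. We call it {\it Lipschitz} if $\dot\gamma$ is also bounded in each norm. It is horizontal if $\dot\gamma(t)\in\calH_{\gamma(t)}$ for almost all $t$.

The following two examples show what a general theorem has to overcome.

\subsection{A product of Heisenberg groups}
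On $\ell^2\times\ell^2\times\ell^1$ consider the distribution $dz_n=x_n\,dy_n$, $n\ge1$. It is bracket generating, because every summable sequence is a product of two square summable ones. However, multiplication by a fixed element of $\ell^2$ is a compact operator $\ell^2\to\ell^1$. Hence the hypothesis of \cite{Arg} fails. For the same reason, the $z$-component of the differential of the endpoint map is compact at every square integrable control. Thus all horizontal curves are singular, and a general proof cannot rely on finding a regular one.

\subsection{Incompressible flows with a constraint}
Let $\calE$ be a bracket generating distribution on a closed connected manifold. Flows tangent to $\calE$ carry a volume form to any other one of the same total volume \cite{KL}. They even produce all diffeomorphisms isotopic to the identity \cite{AC}. Which configurations can be reached if the flow must also be incompressible at all times? The admissible velocities no longer form a module over the functions, so \cite{AC} does not apply. Moreover, each bracket loses a derivative, which defeats an iteration in a fixed Banach norm. For approximate controllability of incompressible flows by finitely many controls, see \cite{AK}.

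\section{Controllability on infinite-dimensional manifolds}

\subsection{Tamely bracket generating distributions}
Let $M$ be a manifold modeled on a tame space $E$, and let $\calH$ be any family of subspaces $\calH_m\subseteq T_mM$.

\begin{definition}
A tame frame of $\calH$ at $m$ consists of a chart identifying a neighborhood of $m$ with an open set $U\subseteq E$ and $m$ with $0$, a tame space $A$, and a smooth tame map
$$U\times A\to E,\qquad (x,a)\mapsto X_a(x)\in\calH_x,$$
which is linear in $a$. The frame has tame flows if there is a smooth tame map $\Phi$ from a neighborhood of $(0,0)\in E\times A$ to $U$ such that $t\mapsto\Phi(x,ta)$ is an integral curve of $X_a$ starting at $x$.
\end{definition}

The map $a\mapsto X_a(x)$ need not be injective. For instance, it may be a projection of $E$ onto $\calH_x$. For a {\it string} $\ba=(a_1,\dots,a_j)\in A^j$ of length $j\ge1$, we put
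$$[\ba]=[X_{a_1},[X_{a_2},\dots,[X_{a_{j-1}},X_{a_j}]\dots]],\qquad \|\ba\|_k=\max_l\|a_l\|_k.$$

\begin{definition}\label{def:tame}
A tame frame is generating of step $s$ if there are an integer $r\ge1$ and constants $C_k$ with the following property. For all $x\in U$ and $v\in E$ with $\|v\|_r\le1$, there is an expansion $v=\sum_{i\ge1}c_i[\ba_i](x)$, with real $c_i$ and with strings $\ba_i$ of length at most $s$, such that $\|\ba_i\|_0\le1$ and
\begin{equation}\label{eq:T}
\sum_{i\ge1}|c_i|\big(i^{k/r}+\|\ba_i\|_k\big)\le C_k\big(1+\|x\|_{k+r}+\|v\|_{k+r}\big),\qquad k\ge0.
\end{equation}
We call $\calH$ tamely bracket generating if it has a generating tame frame at every point.
\end{definition}

The weight $\|\ba_i\|_k$ says that a bounded number of derivatives is lost in writing a vector as a sum of brackets. The weight $i^{k/r}$ is irrelevant when the number of terms is bounded, and it allows rapidly convergent infinite sums. The expansion need not depend linearly, or even continuously, on $v$.

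\begin{theorem}\label{th:main}
Let $M$ be connected and let $\calH$ be tamely bracket generating.
\begin{itemize}
\item[(a)] Any two points of $M$ are joined by a Lipschitz horizontal curve.
\item[(b)] If the generating frames have tame flows, then any two points of $M$ are joined by a smooth horizontal curve.
\item[(c)] Fix a generating frame of step $s$, an index $k$, and $0<\alpha<1/s$. There are $q$, $C$ and a neighborhood $V$ of $0$ such that any $x,y\in V$ are joined by a solution $\gamma\colon I\to U$ of $\dot\gamma=X_u(\gamma)$ with
$$\int_0^1\|u(t)\|_k\,dt\le C\|x-y\|_q^\alpha.$$
The control $u$ is measurable with relatively compact range. If the frame has tame flows, then $u$ and $\gamma$ can be taken smooth, with all derivatives of $\gamma$ vanishing at $0$ and $1$.
\end{itemize}
\end{theorem}

Since $U$ may be shrunk at will, (c) shows that the Carnot-Carath\'eodory distance of any continuous weak metric on $\calH$ is finite and continuous. Parts (a) and (b) follow from (c). Indeed, the curves in (c) can be concatenated, smoothly in the case of tame flows, and the classes of points joined by such concatenations are open.

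We prove (c) by joining $x$ to $y$ by a chain of short horizontal arcs interrupted by gaps. Each gap is bridged by commutators, which leaves more gaps of a much smaller size. If flows are not available, then the arcs are only approximately horizontal, and they are subdivided and corrected as well. Every correction starts from a smoothed point, so the losses of derivatives do not accumulate.

\subsection{Commutators and truncated expansions}
Fix a generating frame of step $s$ and set
$$\sigma=\frac1{8s},\qquad \beta=1+\frac1{2s},\qquad \kappa=\beta^{1/3}.$$
If the frame has tame flows, let $\Phi$ be the flow map. Otherwise put
$$\Phi(x,a)=\sum_{l=0}^{16s}\frac1{l!}(X_a^l\id)(x),$$
where vector fields act as derivations on $E$-valued functions. In both cases $\Phi$ is smooth tame. In Lemmas \ref{lem:comm}--\ref{lem:step}, the constants $C$ and $C_k$ depend only on the frame, on $\Phi$ and on $k$.

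To a string $\ba$ we assign a word $w(\ba)$ in the letters $\pm a_l$ by
$$w(a_1)=(a_1),\qquad w(a_1,\ba')=(a_1)\,w(\ba')\,(-a_1)\,w(\ba')^{-1},$$
where inversion reverses the order and changes the signs. If $w(\ba)=(a^1,\dots,a^L)$, define
$$W^0=x,\qquad W^l=\Phi(W^{l-1},ta^l),\qquad W(x,\ba,t)=W^L.$$
For strings of length at most $s$ we have $L<2^{s+1}$.

\begin{lemma}\label{lem:comm}
After replacing the norms of $E$ by $c\|\cdot\|_{k+b}$ with suitable $c\ge1$ and $b\ge0$, and increasing $r$, one can find $\rho>0$ with the following property. Let $\|x\|_0,\|x'\|_0\le1$, let $0\le t,t'\le\rho$, and let $\ba$ be a string of length $j\le s$ with first entry $a$ and $\|\ba\|_r\le\rho$. Put $N_k=C_k(1+\|x\|_{k+r}+\|\ba\|_{k+r})$. Then $x\in U$, the expressions below are defined, and
\begin{gather}
\|[\ba](x)\|_k\le N_k,\qquad \|W^l(x,\ba,t)-x\|_k\le tN_k,\label{eq:c1}\\
\|W(x,\ba,t)-x-t^j[\ba](x)\|_0\le t^{j+1}N_0,\label{eq:c2}\\
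\|\Phi(\Phi(x,ta),t'a)-\Phi(x,(t+t')a)\|_0\le(t+t')^{16s}N_0,\label{eq:c3}\\
\|[\ba](x)-[\ba](x')\|_0+\|\Phi(x,ta)-\Phi(x',ta)\|_0\le(N_0+C\|x'\|_r)\|x-x'\|_r.\label{eq:c4}
\end{gather}
\end{lemma}

\begin{proof}
For smooth $f$ and $l\le16s$, the $l$-th derivative of $f(\Phi(x,ta))$ at $t=0$ equals $X_a^lf(x)$. Indeed, this is true for $f=\id$, and the chain rule expresses both quantities in the same way through the derivatives of $f$ and the vectors $(X_a^i\id)(x)$. Hence, up to order $16s$, the Taylor series of a composition of maps $\Phi(\cdot,t_la^l)$ is the formal series $e^{t_1X_{a^1}}\cdots e^{t_LX_{a^L}}\id$. If $G=1+t^{j-1}Z+O(t^j)$ with $j\ge2$, then
$$e^{tX}Ge^{-tX}G^{-1}=1+t^j[X,Z]+O(t^{j+1}).$$
Therefore the differences in \eqref{eq:c2} and \eqref{eq:c3} vanish to the required orders.

Each inequality now follows from Taylor's formula with integral remainder and a tame estimate for a derivative of a smooth tame map. In \eqref{eq:c4} we also use linearity of the derivative in $x-x'$. Only finitely many maps and derivatives occur, so the estimates hold on a common neighborhood of the origin. The change of norms and the choice of $r$ and $\rho$ put the stated range of variables inside this neighborhood. They preserve \eqref{eq:smoothing} and Definition~\ref{def:tame}.
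\end{proof}

From now on we use the new norms.

\begin{lemma}\label{lem:trunc}
There are constants $p_0$ and $B_k$ such that the following holds for all sufficiently large $\Lambda$. Let $\|x\|_0\le1$ and $\|v\|_0\le\eps\le1$. Put $\bar x=S_\Lambda x$, $\bar v=S_\Lambda v$, and suppose that $\|\bar x\|_0\le1$. Then there are $m\le\Lambda^{2r}$ strings $\bb_i$ of length at most $s$ and numbers $c_i\ge0$ such that, for all $k$,
$$\sum_{i=1}^m c_i\le\eps\Lambda^{p_0},\qquad \|\bb_i\|_r\le\rho,\qquad \|\bb_i\|_k\le B_k\Lambda^{\kappa k},\qquad \Big\|\bar v-\sum_{i=1}^mc_i[\bb_i](\bar x)\Big\|_0\le C_k\Lambda^{-k}.$$
\end{lemma}

\begin{proof}
We have $\|\bar x\|_k\le C_k\Lambda^k$ and $\|\bar v\|_k\le C_k\eps\Lambda^k$. Applying Definition~\ref{def:tame} to $\bar v/(C_r\eps\Lambda^r)$, we get $\bar v=\sum\tilde c_i[\ba_i](\bar x)$ with $\|\ba_i\|_0\le1$ and
\begin{equation}\label{eq:weights}
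\sum_i|\tilde c_i|\big(i^{k/r}+\|\ba_i\|_k\big)\le C_k\eps\Lambda^{k+2r}.
\end{equation}
By \eqref{eq:c1} and multilinearity, $\|[\ba](\bar x)\|_0\le C\Lambda^r\prod_l\|a_l\|_r$ for every string of length at most $s$. Let $\ba_i'$ be obtained by applying $S_{\Lambda^\kappa}$ to each entry of $\ba_i$. If $\ba_i$ has length $j$, then
$$\|[\ba_i](\bar x)-[\ba_i'](\bar x)\|_0\le C_k\Lambda^{r-\kappa k}\|\ba_i\|_{k+r}\|\ba_i\|_r^{j-1}\le C_k\Lambda^{r-\kappa k}\|\ba_i\|_{k+sr},$$
where we used \eqref{eq:interp} with $l=k+jr$. Also $\|[\ba_i'](\bar x)\|_0\le C\Lambda^{r+\kappa rs}$. Put $m=\lfloor\Lambda^{2r}\rfloor$. Since $i^{k/r}\ge\Lambda^{2k}$ for $i>m$, inequality \eqref{eq:weights} gives
$$\Big\|\bar v-\sum_{i\le m}\tilde c_i[\ba_i'](\bar x)\Big\|_0\le C_k\Lambda^{(1-\kappa)k+(s+3)r}+C_k\Lambda^{-k+(\kappa s+3)r}.$$
Both exponents tend to $-\infty$ as $k\to\infty$. Finally, put $\bb_i=\Lambda^{-2r}\ba_i'$, change the sign of the first entry if $\tilde c_i<0$, and let $c_i=\Lambda^{2rj}|\tilde c_i|$. Since $\kappa<2$, we have $\|\bb_i\|_r\le\rho$ for large $\Lambda$, and we can take $p_0=2r(s+1)+1$.
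\end{proof}

\subsection{Chains of arcs and gaps}
A {\it gap} is an ordered pair $(z,z')$ of points. An {\it arc} is a triple $(z,a,t)$; it has control $a$ and duration $t>0$, and it goes from $z$ to $z'=\Phi(z,ta)$. Arcs and gaps are called {\it pieces}, and $z,z'$ are their {\it vertices}. A {\it chain} is a finite sequence of pieces, each starting where the preceding one ends.

Fix a sequence of positive numbers $R_k$. A piece is {\it of class} $(\eps,\lambda)$ if
$$\|z\|_k,\ \|z'\|_k\le R_k\lambda^{k+2r}\quad\text{for all }k,$$
and, in addition,
\begin{itemize}
\item for a gap, $\|z'-z\|_0\le\eps$;
\item for an arc, $t\le\eps^\sigma$, $\|a\|_r\le\rho$, and $\|a\|_k\le B_k\lambda^k$ for all $k$.
\end{itemize}
These conditions become weaker as $\lambda$ increases.

\begin{lemma}\label{lem:step}
There are constants $p$, $K_*$ and $R_k^*\ge1$ with the following property. Let $R_k\ge R_k^*$ for all $k$, and let $K\ge K_*$. Then there is $\eps(K)\in(0,1)$, depending only on $K$ and on finitely many $R_k$ with indices determined by $K$, such that the following holds for $\eps\le\eps(K)$ and $\lambda=\eps^{-1/K}$.

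Every piece of class $(\eps,\lambda)$ starting at a point $z$ with $\|z\|_0\le1/2$ can be replaced by a chain with the same ends, whose pieces are of class $(\eps^\beta,\lambda^{\kappa^2})$ and whose vertices lie within $\|\cdot\|_0$-distance $\eps^{\sigma/2}$ of $z$. Moreover:
\begin{itemize}
\item[(a)] A gap is replaced by at most $\lambda^p$ pieces. The arcs among them have duration $\eps^{4\sigma}$, and their controls satisfy $\|a\|_k\le B_k\eps^{4\sigma}\lambda^{p+2k}$.
\item[(b)] An arc $(z,a,t)$ is replaced by $J=\lceil\eps^{(1-\beta)\sigma}\rceil$ arcs with control $a$ and duration $t/J$, and by $J+2$ gaps. We have $2J+2\le\lambda^p\eps^{(1-\beta)\sigma}$.
\end{itemize}
\end{lemma}

\begin{proof}
An inequality $C\lambda^c\le\eps^{-c'}$ with $c'>0$ holds as soon as $K>c/c'$ and $\eps$ is small. We shall use finitely many such inequalities, with exponents independent of $K$ and of the $R_k$. They determine $K_*$. We also take $\eps(K)$ so small that $\lambda$ is large.

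Put $\Lambda=\lambda^\kappa$ and $\mu=\lambda^{\kappa^2}\le\lambda^2$. Let $z,z'$ be the vertices of the piece, and put $\bar z=S_\Lambda z$, $\bar z'=S_\Lambda z'$. For $k\ge r$ we have $\|z-\bar z\|_r\le C_kR_k\lambda^{k+2r-\kappa(k-r)}$, and likewise for $z'$. Choose $k$, depending on $K$, so that this exponent is less than $-3K$. For small $\eps$ we obtain
\begin{equation}\label{eq:reset}
\|z-\bar z\|_r\le\eps^3,\qquad \|z'-\bar z'\|_r\le\eps^3,\qquad \|\bar z\|_k\le C_k\Lambda^k\quad\text{for all }k.
\end{equation}
The last bound uses only $\|z\|_0\le1/2$, so its constants do not involve the $R_k$.

\smallskip
{\bf (a)} Apply Lemma~\ref{lem:trunc} to $x=z$ and $v=z'-z$. For small $\eps$ the error there is at most $\eps^3$. Let $j_i$ be the length of $\bb_i$, and put
$$z_i=\bar z+\sum_{l\le i}c_l[\bb_l](\bar z)\quad(0\le i\le m),\qquad t_i=c_i^{1/j_i},\qquad h=\eps^{4\sigma}.$$
We may assume $h\Lambda^{p_0}\le\min(\rho,1)$. Then $c_i\le1$ and $t_i\le h^2\Lambda^{p_0}\le\rho$. By \eqref{eq:c1},
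\begin{equation}\label{eq:zi}
\|z_i-\bar z\|_k\le C_k\eps\Lambda^{p_0}\mu^{k+r}.
\end{equation}
In particular, $\|z_i\|_0\le1$ and $\|z_i\|_k\le C_k\mu^{k+r}$. A second use of \eqref{eq:c1} gives
\begin{equation}\label{eq:Wl}
\|W^l(z_{i-1},\bb_i,t_i)-z_{i-1}\|_k\le C_kh^2\Lambda^{p_0}\mu^{k+2r}.
\end{equation}

The chain begins with the gap $(z,z_0)$. For $i=1,\dots,m$, it passes through the points $W^l(z_{i-1},\bb_i,t_i)$ along arcs and then goes to $z_i$ by a gap. It ends with the gap $(z_m,z')$. The arc corresponding to a letter $b$ of $w(\bb_i)$ is given duration $h$ and control $(t_i/h)b$. We have $h\le\eps^{\beta\sigma}$ and $t_i/h\le h\Lambda^{p_0}\le1$. Hence, for a suitable $p$, the durations, the controls and the number of pieces satisfy all the required bounds.

The first and last gaps have size at most $2\eps^3$. For the others, \eqref{eq:c2}, \eqref{eq:c4} and \eqref{eq:zi} give
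\begin{align*}
\|W(z_{i-1},\bb_i,t_i)-z_i\|_0&\le Cc_it_i\mu^{2r}+c_i\big\|[\bb_i](z_{i-1})-[\bb_i](\bar z)\big\|_0\\
&\le C\eps^{1+1/s}\Lambda^{2p_0}\mu^{4r}\le\eps^\beta.
\end{align*}
By \eqref{eq:reset}--\eqref{eq:Wl}, the new vertices lie within $\eps^{\sigma/2}$ of $z$, and their $k$-th norms are at most $C_k\mu^{k+2r}$.

\smallskip
{\bf (b)} Put $z_i=\Phi(\bar z,ita/J)$ for $0\le i\le J$. The chain begins with the gap $(z,z_0)$. For $i=1,\dots,J$, it contains the arc $(z_{i-1},a,t/J)$ followed by a gap to $z_i$. It ends with the gap $(z_J,z')$. Two applications of \eqref{eq:c1} show that every new vertex differs from $\bar z$ by at most $C_k\eps^\sigma\Lambda^{k+2r}$ in the $k$-th norm. So the new vertices obey the same bounds as in (a). Since $16s\sigma=2$, the intermediate gaps have size at most $C\eps^2\Lambda^r\le\eps^\beta$ by \eqref{eq:c3}. By \eqref{eq:c4} and \eqref{eq:reset}, the last gap has size at most $CR_r\lambda^{3r}\eps^3\le\eps^\beta$. Finally, $2J+2\le6\eps^{(1-\beta)\sigma}$, and $6\le\lambda^p$ for large $\lambda$.

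\smallskip
In both cases the constants in the bound $C_k\mu^{k+2r}$ for the new vertices are independent of $K$ and of the $R_k$. We take them as $R_k^*$.
\end{proof}

\subsection{Construction of the horizontal curve}

\begin{proof}[Proof of Theorem~\ref{th:main}]
It remains to prove (c). Denote the given index by $k_0$. We may assume $\sigma<\alpha<1/s$. Put $p'=p/(\kappa^2-1)$ and choose $K_0\ge K_*$ with
\begin{equation}\label{eq:K0}
(p'+2p+2k_0)/K_0\le1/s-\alpha.
\end{equation}

{\sc Step 1: the chains.} For $x\ne y$ put $R_k=\max(R_k^*,\|x\|_k,\|y\|_k)$. The number $\eps(K_0)$ depends only on $R_0,\dots,R_{k_1}$ for some $k_1$. Let $V=\{\|\cdot\|_{k_1}<\delta\}$ with $\delta\le1$. Then $\eps(K_0)$ is the same for all $x,y\in V$. Put
$$\eps_0=\|x-y\|_0,\qquad \eps_{n+1}=\eps_n^\beta.$$
Take $\delta$ so small that $\eps_0\le\eps(K_0)$ and $\delta+\sum_n\eps_n^{\sigma/2}\le1/2$ for all $x,y\in V$.

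Set $K_{n+1}=\kappa K_n$ if $\eps_{n+1}\le\eps(\kappa K_n)$, and $K_{n+1}=K_n$ otherwise. Then $\eps_n\le\eps(K_n)$ for all $n$, and $K_n\to\infty$ because $\eps_n\to0$. The numbers $\lambda_n=\eps_n^{-1/K_n}$ satisfy $\lambda_n^{\kappa^2}\le\lambda_{n+1}\le\lambda_n^2$. Therefore
\begin{equation}\label{eq:sum}
\prod_{j<n}\lambda_j^p\le\lambda_n^{p'},\qquad\text{and}\qquad \sum_n\eps_n^c\lambda_n^{c'}<\infty\quad\text{for all }c,c'>0.
\end{equation}

The $0$-th chain is the gap $(x,y)$, which is of class $(\eps_0,\lambda_0)$. At step $n$ we obtain the $(n+1)$-st chain from the $n$-th by Lemma~\ref{lem:step}. If the frame has tame flows, we apply the lemma to all gaps and leave the arcs unchanged. Otherwise we apply it to all pieces. By induction, the pieces to be replaced are of class $(\eps_n,\lambda_n)$, and all vertices satisfy $\|z\|_0\le1/2$.

The number $\nu_n$ of pieces in the $n$-th chain satisfies $\nu_{n+1}\le\nu_n\lambda_n^p(\eps_n/\eps_{n+1})^\sigma$. Hence
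\begin{equation}\label{eq:count}
\nu_n\le\lambda_n^{p'}(\eps_0/\eps_n)^\sigma.
\end{equation}
The replacement of an arc does not change the sum of $t\|a\|_{k_0}$ over the arcs of a chain. By Lemma~\ref{lem:step}(a), \eqref{eq:K0} and \eqref{eq:count}, this sum is bounded for every chain by
\begin{equation}\label{eq:length}
B_{k_0}\sum_n\nu_n\eps_n^{1/s}\lambda_n^{2p+2k_0}\le B_{k_0}\eps_0^\sigma\sum_n\eps_n^{\alpha-\sigma}\le C\eps_0^\alpha,
\end{equation}
with $C$ independent of $x,y\in V$. In the rest of the proof, constants may depend on $x$ and $y$.

\smallskip
{\sc Step 2: compactness.} By \eqref{eq:interp} with $l=2k$, a vertex created at step $n$ lies within $\|\cdot\|_k$-distance $C_k\eps_n^{\sigma/4}\lambda_{n+1}^{k+r}$ of a vertex of the $n$-th chain. These distances are summable by \eqref{eq:sum}, and each chain is finite. Thus the set of all vertices is totally bounded, and its closure $\mathcal K\subset U$ is compact. The controls created at step $n$ tend to $0$ in $A$, by Lemma~\ref{lem:step}(a) and \eqref{eq:sum}. So all the controls, together with $0$, form a compact set $\mathcal A$.

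\smallskip
{\sc Step 3: the limit when there are tame flows.} Assign the interval $I$ to the gap $(x,y)$. Whenever a gap is replaced, divide its interval equally among the new pieces. By \eqref{eq:sum}, all intervals of the $n$-th chain have length at least $\lambda_n^{-p'}$. Fix a smooth non-decreasing function $\chi\colon I\to I$ equal to $0$ near $0$ and to $1$ near $1$. On the interval of a piece, let $\tilde\chi$ be the affine reparametrization of $\chi$, and put
$$(\gamma_n,u_n)=\begin{cases}\big(z+\tilde\chi\,(z'-z),\ 0\big)&\text{for a gap }(z,z'),\\ \big(\Phi(z,\tilde\chi ta),\ \tilde\chi'ta\big)&\text{for an arc }(z,a,t).\end{cases}$$
This defines smooth curves on $I$, and $\gamma_n$ joins $x$ to $y$. The functions
\begin{equation}\label{eq:three}
\dot\gamma_{n+1}-\dot\gamma_n,\qquad u_{n+1}-u_n,\qquad \dot\gamma_n-X_{u_n}(\gamma_n)
\end{equation}
vanish outside the intervals of the gaps of the $n$-th chain.

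Since $\mathcal K$ is bounded, \eqref{eq:interp} shows that the gaps of the $n$-th and $(n+1)$-st chains satisfy $\|z'-z\|_k\le C_k\eps_n^{1/2}$. The arcs created at step $n$ have duration $\eps_n^{4\sigma}$, and each derivative $\partial_\tau^l\Phi(z,\tau a)$ is bounded on the compact set $\mathcal K\times\mathcal A\times[0,\rho]$. Hence the $l$-th derivatives of the functions \eqref{eq:three} have $k$-th norm at most $C_{k,l}\eps_n^{4\sigma}\lambda_{n+1}^{p'(l+1)}$. This is summable in $n$ for all $k$ and $l$. It follows that $\gamma_n\to\gamma$ and $u_n\to u$ in $C^\infty$, and that $\dot\gamma=X_u(\gamma)$. Each $\gamma_n$ is constant near $0$ and near $1$, so all derivatives of $\gamma$ vanish at these points. The estimate for $u$ follows from \eqref{eq:length}.

\smallskip
{\sc Step 4: the limit in general.} Now we traverse each arc in a time equal to its duration, and each gap instantly. The total duration of the $n$-th chain is $T_n=\sum_{j<n}\tau_j$, where $\tau_n\le\nu_n\lambda_n^p\eps_n^{4\sigma}$ is the duration of the arcs inserted into gaps at step $n$. By \eqref{eq:sum} and \eqref{eq:count},
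\begin{equation}\label{eq:BC}
\sum_n(\nu_n+1)\tau_n\le2\sum_n\lambda_n^{2p'+p}\eps_n^{2\sigma}<\infty.
\end{equation}
In particular, $T=\lim T_n$ is finite. Define step functions $\zeta_n\colon[0,T]\to\mathcal K$ and $u_n\colon[0,T]\to\mathcal A$ to be the initial vertex and the control of the arc being traversed. After time $T_n$, put $\zeta_n=y$ and $u_n=0$.

In passing to the next chain, each arc keeps its control and its total duration, and is delayed by at most $\tau_n$. Therefore $u_{n+1}=u_n$ outside a set of measure at most $(\nu_n+1)\tau_n$. By \eqref{eq:BC} and the Borel-Cantelli lemma, $u_n$ converges almost everywhere to a measurable function $u$ with values in $\mathcal A$. Put
$$\gamma_n(\theta)=x+\int_0^\theta X_{u_n(t)}(\zeta_n(t))\,dt.$$
By compactness, $\|\Phi(z,ta)-z-tX_a(z)\|_0\le Ct^2$ for all arcs. Summing over the arcs and gaps, we find
$$\sup_\theta\|\gamma_n(\theta)-\zeta_n(\theta)\|_0\le\nu_n\eps_n+C(1+T)\eps_n^\sigma\longrightarrow0.$$
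The integrands lie in a fixed compact set, whose closed absolutely convex hull is compact. By the Arzel\`a-Ascoli theorem, a subsequence of $\gamma_n$ converges uniformly in $E$ to a curve $\gamma$. The norm $\|\cdot\|_0$ induces the topology of $E$ on the compact set $\mathcal K$. So $\gamma$ lies in $\mathcal K$, and $\zeta_n\to\gamma$ in $E$ along the same subsequence. Dominated convergence gives $\gamma(\theta)=x+\int_0^\theta X_u(\gamma)\,dt$, and $\gamma(T)=y$. The estimate for $u$ follows from \eqref{eq:length}. Rescaling $[0,T]$ to $I$ finishes the proof.
\end{proof}

\subsection{Banach manifolds}
Let $\calH$ be a smooth sub-bundle of the tangent bundle of a Banach manifold. It need not have a complement. A local trivialization of $\calH$ at $m$ gives a frame $X$ with Banach spaces $E$ and $A$. This frame is tame and has tame flows, since smooth maps between Banach spaces are smooth tame. We shrink $U$ so that $\|X_a(x)\|\le C\|a\|$. Let $d_X(x,y)$ be the infimum of $\int_0^1\|u\|\,dt$ over the solutions of $\dot\gamma=X_u(\gamma)$ joining $x$ to $y$ in $U$.

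\begin{theorem}\label{th:Banach}
On a connected Banach manifold with a bracket generating sub-bundle $\calH$, any two points are joined by a smooth horizontal curve. More precisely, the following holds for any sub-bundle $\calH$ and any point $m$.
\begin{itemize}
\item[(a)] If $\Lie_m\calH=T_mM$, then the frame is generating of some step $s$ near $m$, and
$$C^{-1}\|x-y\|\le d_X(x,y)\le C\|x-y\|^{1/s}$$
for $x,y$ near $m$. If $\calH^s_m=T_mM$, then this value of $s$ may be used.
\item[(b)] Conversely, if $d_X(0,y)\le C\|y\|^\alpha$ near $0$ for some $\alpha>0$, then the frame is generating near $m$ of any step $s$ with $(s+1)\alpha>1$.
\end{itemize}
\end{theorem}

Thus, on Banach manifolds, Definition~\ref{def:tame} is necessary and sufficient for H\"older continuity of the distance.

\begin{proof}
Let $F_{s,n}$ be the set of sums of $n$ vectors $c[\ba](0)$, where $|c|\le n$, $\|\ba\|\le1$, and $\ba$ has length at most $s$. Consider the property
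\begin{equation}\label{eq:star}
\text{for some $n$, each $v$ with $\|v\|\le1$ is within $1/4$ of a point of $F_{s,n}$.}
\end{equation}
The multilinear maps $\ba\mapsto[\ba](x)$ depend continuously on $x$ in norm. So \eqref{eq:star} remains true at all $x$ near $0$, with $1/2$ in place of $1/4$. Applying it to successive remainders, we expand $v$ in blocks of $n$ brackets at $x$, with coefficients at most $2^{-l}n$ in the block with number $l\ge0$. This expansion satisfies \eqref{eq:T}. Hence \eqref{eq:star} implies that the frame is generating of step $s$ near $m$.

\smallskip
{\bf (a)} Consider fields $Y(x)=X_{a(x)}(x)$ and $Z(x)=[\bb(x)](x)$, where the string is frozen while the bracket is computed. The Leibniz rule gives, in the same notation,
$$[Y,Z]=[(a,b_1,\dots,b_j)]+\sum_l[(b_1,\dots,Yb_l,\dots,b_j)]-X_{Za}.$$
By induction, $\calH^s_m=\bigcup_nF_{s,n}$. So $E$ is a countable union of sets $F_{s,n}$, with $s$ fixed if $\calH_m^s=T_mM$. By Baire's theorem, the closure of one of them contains a ball. The closure of $F_{s,n}-F_{s,n}$ then contains a ball about $0$, and rescaling gives \eqref{eq:star}. Together with Theorem~\ref{th:main}(b), this also proves the first assertion of the theorem.

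The lower bound for $d_X$ is clear. For the upper bound, let $\eps=\|y-x\|$ be small. Approximate $y-x$ within $\eps/2$ by $n$ brackets at $x$ with coefficients $O(\eps)$, and follow the corresponding $n$ words one after another. By \eqref{eq:c2} and \eqref{eq:c4}, we reach a point $x_1$ with
$$d_X(x,x_1)\le C\eps^{1/s},\qquad \|y-x_1\|\le\eps/2+C\eps^{1+1/s}\le3\eps/4.$$
Repeating this gives points $x_l\to y$ with $d_X(x,x_l)\le C\eps^{1/s}$ uniformly in $l$. Finally, $d_X(x_l,y)\to0$ by Theorem~\ref{th:main}(c).

\smallskip
{\bf (b)} Let $\|y\|=\delta$ be small. Join $0$ to $y$ by a control with $\int\|u\|\le\ell:=2C\delta^\alpha$. Divide $I$ into $n$ intervals on each of which $\int\|u\|\le\ell/n$, and let $a_i$ be the integral of $u$ over the $i$-th interval. On that interval the solution differs from the time-one flow of $X_{a_i}$ by $O(\ell^2/n^2)$. So the composition of these flows takes $0$ to a point $y'$ with $\|y-y'\|\le C\ell^2/n$.

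Let $Z$ be the formal series $\log(e^{X_{a_1}}\cdots e^{X_{a_n}})$ truncated after degree $s$. By Dynkin's formula, it is a combination of the brackets $[(a_{i_1},\dots,a_{i_j})]$, $j\le s$, with coefficients bounded independently of $n$. Hence $Z$ and its derivatives up to any fixed order are $O(\ell)$ near $0$. The point $y'$ and the image $e^Z(0)$ of $0$ under the time-one flow of $Z$ have the same iterated integral expansion through degree $s$. The remainders are $O(\ell^{s+1})$, uniformly in $n$. Also $\|e^Z(0)-Z(0)\|\le C\ell\|Z(0)\|$. Therefore
$$\|y-Z(0)\|\le C\big(\ell^{s+1}+\ell^2/n+\ell\delta\big).$$
This is at most $\delta/4$ if we first fix $\delta$ small and then $n$ large. As $y$ runs over the sphere of radius $\delta$, we obtain \eqref{eq:star}.
\end{proof}

\subsection{Two counterexamples}
Let $\mathfrak s$ be the space of rapidly decreasing real sequences, with norms $\|y\|_k=\sum_{n\ge1}n^k|y_n|$. It is tame, with $S_\Lambda$ the truncation to $n\le\Lambda$. On $M=\real\times\mathfrak s\times\mathfrak s$, with coordinates $(x,y,w)$, consider the distribution
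\begin{equation}\label{eq:dist}
dw_n=\big(2n(x-\xi_n)w_n+f_n+g_n(x,y_n)\big)\,dx,\qquad f_n=e^{-n^{1/4}},\quad n\ge1.
\end{equation}
We make two choices of the remaining data.
\begin{itemize}
\item For $\calH'$, the sequence $\xi_n$ is dense in $\real$ with $|\xi_n|\le n$, and $g_n=y_n^2$.
\item For $\calH''$, we put $\xi_n=n^{-1/4}$ and $g_n=m_n(x)y_n$, where $m_n(x)=e^{-n}+\psi(x/\xi_n)$. Here $\psi\colon\real\to[0,1]$ is smooth, vanishes on $[1/2,3/2]$, and equals $1$ outside $(1/4,2)$.
\end{itemize}
Let $F_n$ be the coefficient of $dx$ in \eqref{eq:dist}. In both cases $F=(F_n)$ is a smooth tame map $M\to\mathfrak s$; for $\calH''$ we use $|m_n^{(j)}|\le C_jn^{j/4}$. The fields $X_0=\partial_x+\sum F_n\partial_{w_n}$ and $\partial_{y_n}$ give a tame frame with $A=\real\times\mathfrak s$. The $w$-directions form a complement, and $dx^2+\sum dy_n^2$ is a weak metric. So both examples are sub-Riemannian manifolds in the sense of \cite{GMV}.

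\begin{theorem}\label{th:counter}
The following statements hold.
\begin{itemize}
\item[(a)] The distribution $\calH'$ is tamely bracket generating, so any two points are joined by a Lipschitz horizontal curve. However, $x$ and $w$ are constant along every horizontal curve of class $C^1$.
\item[(b)] The distribution $\calH''$ is bracket generating of step two. However, no absolutely continuous horizontal curve joins a point with $x\le0$ to a point with $x>0$.
\end{itemize}
\end{theorem}

The Gaussian weights in the proof come from the non-solvability of the Mizohata operator \cite{Miz}. The term $y_n^2$ is that of the Martinet distribution, see \cite{Mon}.

\begin{proof}
Put $G_n(x)=e^{-n(x-\xi_n)^2}$. Along a horizontal curve,
\begin{equation}\label{eq:Gauss}
G_n(x)w_n\Big|_{t_0}^{t_1}=\int_{t_0}^{t_1}G_n(x)(f_n+g_n)\,\dot x\,dt,
\end{equation}
and $y_n,w_n$ are bounded uniformly in $n$ and $t$.

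{\bf (a)} We have $[\partial_{y_n},[\partial_{y_n},X_0]]=2\partial_{w_n}$. A vector $v=(v^x,v^y,v^w)$ is the sum of $X_{(v^x,v^y)}$ and $\sum c_n\partial_{w_n}$, where $c=v^w-v^xF$. Since $F$ is tame, this expansion satisfies \eqref{eq:T} near any point.

Suppose that $\dot x\ne0$ somewhere on a $C^1$ horizontal curve. Reversing time if necessary, we have $\dot x>0$ on some interval $[t_0,t_1]$. For infinitely many $n$, the point $\xi_n$ lies in the middle third of $[x(t_0),x(t_1)]$. For these $n$ the left side of \eqref{eq:Gauss} is $O(e^{-cn})$, while the right side is at least $cf_nn^{-1/2}$, with some $c>0$. This is impossible. Hence $x$ is constant, and then so is $w$.

{\bf (b)} We have $[\sum a_n\partial_{y_n},X_0]=\sum m_n(x)a_n\partial_{w_n}$. For fixed $x$, all $m_n(x)$ are positive, and $m_n(x)\ge1$ for large $n$. So these brackets give all the $w$-directions.

Suppose that a horizontal curve goes from $x\le0$ to $x>0$. For each large $n$, there is an interval $[t_0,t_1]$ on which $x$ stays in $[\xi_n/2,3\xi_n/2]$ and passes from the left endpoint to the right one. There $m_n=e^{-n}$, and \eqref{eq:Gauss} gives
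$$Ce^{-\sqrt n/4}\ge cf_nn^{-1/2}-Ce^{-n}\int_0^1|\dot x|\,dt.$$
This fails for large $n$.
\end{proof}

Part (a) shows that the flows cannot be omitted from Theorem~\ref{th:main}(b). Part (b) shows that Definition~\ref{def:tame} cannot be replaced by the algebraic condition, even if one only asks for dense reachable sets. This is consistent with \cite{KM}, where the vector fields are assumed to be complete.

\section{Controllability on infinite-dimensional Lie groups}

A {\it tame Lie group} is a Lie group modeled on a tame space, whose changes of charts, multiplication and inversion are smooth tame. For an invariant distribution on such a group, Definition~\ref{def:tame} can be checked in the Lie algebra. For a string $\ba$ in a Lie algebra, $[\ba]$ denotes the iterated bracket of its entries.

\begin{theorem}\label{th:group}
Let $G$ be a connected tame Lie group with a smooth tame exponential map. Let $\Lieh$ be the image of a tame linear projection $P$ of its Lie algebra $\Lieg$. Suppose that there are $s,r,C_k$ such that every $v\in\Lieg$ with $\|v\|_r\le1$ has an expansion $v=\sum_ic_i[\ba_i]$, where the $\ba_i$ are strings in $\Lieh$ of length at most $s$, $\|\ba_i\|_0\le1$, and
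\begin{equation}\label{eq:TG}
\sum_i|c_i|\big(i^{k/r}+\|\ba_i\|_k\big)\le C_k(1+\|v\|_{k+r}),\qquad k\ge0.
\end{equation}
Then any two points of $G$ are joined by a smooth curve whose left logarithmic derivative lies in $\Lieh$. The same holds for the right logarithmic derivative.
\end{theorem}

\begin{proof}
Let $\ell_x$ denote left translation. In a chart centered at the identity, put $A=\Lieg$, $X_a(x)=d\ell_xPa$ and $\Phi(x,a)=x\exp(Pa)$. This is a tame frame with tame flows, and $[\ba](x)=d\ell_x[\ba]$ for strings in $\Lieh$.

The map $(x,v)\mapsto d\ell_x^{-1}v$ is tame and linear in $v$. So, for a large $r'$ and a small $U$, it satisfies a tame estimate for all $x\in U$ and $\|v\|_{r'}\le1$, and $\|d\ell_x^{-1}v\|_r\le C$ there. Expanding $C^{-1}d\ell_x^{-1}v$ and using \eqref{eq:TG}, we obtain \eqref{eq:T}. Left translations provide such frames at all points, and Theorem~\ref{th:main}(b) applies. Inversion exchanges the two logarithmic derivatives up to sign.
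\end{proof}

In particular, the hypothesis holds if there is an identity
\begin{equation}\label{eq:finite}
v=\sum_{i=1}^m\ad_{Z_{i,1}}\cdots\ad_{Z_{i,j_i}}L_iv,\qquad v\in\Lieg,
\end{equation}
with $j_i\ge0$, fixed elements $Z_{i,l}\in\Lieh$, and tame linear maps $L_i\colon\Lieg\to\Lieh$.

\begin{remark}
The distribution in Theorem~\ref{th:counter}(b) was not constructed on a group. We do not know whether \eqref{eq:TG} can be replaced by the purely algebraic condition that $\Lieh$ generates $\Lieg$. For Banach Lie groups it can, by Theorem~\ref{th:Banach}.
\end{remark}

\section{Groups of diffeomorphisms}

Let $N$ be a closed connected manifold with a volume form $\omega$. We write $\Diff N$ and $\SDiff N$ for the identity components of the groups of all diffeomorphisms and of volume-preserving diffeomorphisms. By Moser's theorem, $\SDiff N$ consists of the volume-preserving elements of $\Diff N$. Hamilton proved that $\Diff N$ is a tame Lie group and that $\SDiff N$ is a tame Lie subgroup \cite[II.2.3 and III.2.5]{Ham}.

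We grade their Lie algebras by the Sobolev norms of a Riemannian metric with volume $\omega$. Smoothing operators for divergence-free fields are obtained by composing the usual ones with the Leray projection, which is bounded in each of these norms.

The exponential maps are smooth tame. Indeed, for $\|v\|_{C^1}\le1$, Gronwall's inequality and interpolation give the standard bound $C_k(1+\|v\|_{C^k})$ for the $C^k$ norm of the flow. Tameness of the derivatives follows inductively from $D\exp(v)w=d\ell_{\exp v}\int_0^1\Ad_{\exp(-tv)}w\,dt$. Below we use the usual bracket of vector fields, since its sign does not matter in Theorem~\ref{th:group}.

\subsection{Horizontal divergence-free vector fields}
Let $\calE\subseteq TN$ be a bracket generating sub-bundle, and let $\Gamma(\calE)$ be the space of its sections. Let $\Lieg$ be the algebra of divergence-free fields, and put $\Lieh=\Lieg\cap\Gamma(\calE)$. We assume $\dim N\ge3$, since otherwise $\calE=TN$.

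The divergence $\partial w\in\Lieg$ of a bivector field $w$ is defined by $\iota_{\partial w}\omega=\pm d\iota_w\omega$, with the sign for which
\begin{equation}\label{eq:div}
\partial(fY\wedge Z)=f[Y,Z]+\dv(fY)Z-\dv(fZ)Y.
\end{equation}
In particular, $\partial(Y\wedge Z)=[Y,Z]$ for $Y,Z\in\Lieg$. The next lemma is an instance of Gromov's method of solving underdetermined systems by differential operators \cite[2.3.8]{Gr}; compare \cite{Rum} for contact structures.

\begin{lemma}\label{lem:proj}
There is a differential operator $Q$ from vector fields to bivector fields such that $P=\id-\partial Q$ is a projection onto $\Gamma(\calE)$. It restricts to a projection of $\Lieg$ onto $\Lieh$. Every divergence-free section of $\calE$ defined near a point agrees near that point with an element of $\Lieh$, and $\calE$ has local bases consisting of such sections.
\end{lemma}

\begin{proof}
Choose a complement of $\calE$. By compactness, we can write every vector field as $V=V_\calE+\sum\phi_i(V)Z_i$. Here $V_\calE$ is the component in $\calE$, the $Z_i$ are finitely many iterated brackets of sections of $\calE$, and the $\phi_i$ are one-forms vanishing on $\calE$. If $Y\in\Gamma(\calE)$, then \eqref{eq:div} gives
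$$f[Y,Z]=\partial(fY\wedge Z)-\dv(fY)Z\quad\text{modulo }\Gamma(\calE).$$
By induction on the length of $Z_i$, there are differential operators $Q_i$ with $fZ_i-\partial Q_if\in\Gamma(\calE)$. We put $QV=\sum Q_i\phi_i(V)$. Then $P$ takes values in $\Gamma(\calE)$, fixes $\Gamma(\calE)$, and preserves the divergence.

A local divergence-free section of $\calE$ has the form $\partial w$ near the given point, by the Poincar\'e lemma. If $\chi$ is a cut-off function equal to $1$ near that point, then $P\partial(\chi w)\in\Lieh$ is the required extension. Finally, a non-vanishing section $Y$ becomes divergence-free locally after multiplication by a positive solution $g$ of $Yg+g\dv Y=0$.
\end{proof}

\begin{proposition}\label{prop:identity}
There is an identity \eqref{eq:finite} in which the maps $L_i\colon\Lieg\to\Lieh$ are differential operators.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the class of finite sums of operators $\ad_{Z_1}\cdots\ad_{Z_j}L$. Here $j\ge0$, $Z_l\in\Lieh$, and $L$ is a differential operator on the sections of some vector bundle with values in $\Lieh$. This class is stable under composition with differential operators on the right. By the Jacobi identity, it is also stable under $\ad_X$ for $X$ in the Lie algebra $\Lie\Lieh$ generated by $\Lieh$. Since $v=Pv+\partial Qv$, it suffices to prove that $\partial\in\mathcal M$.

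Fix $o\in N$. For a bivector-valued differential operator $\Theta$ defined near $o$, write $\Theta\equiv0$ if $\partial\circ\Theta\circ\chi\in\mathcal M$ for all smooth functions $\chi$ supported in some neighborhood of $o$. This relation is stable under linear combinations and under composition with differential operators on the right. The formula $\partial(X\wedge Z)=[X,Z]$ on $\Lieg$ and Lemma~\ref{lem:proj} give two rules:
\begin{itemize}
\item[(i)] $X\wedge P\partial(\cdot)\equiv0$ for every divergence-free section $X$ of $\calE$ near $o$;
\item[(ii)] if $\Theta\equiv0$ and $X\in\Lie\Lieh$, then $X\wedge\partial\Theta(\cdot)\equiv0$.
\end{itemize}
Let $\mathcal W$ be the set of germs at $o$ of bivector fields $w$ for which the operator $f\mapsto fw$ is $\equiv0$. It is a module over the germs of functions. We claim that it contains all germs. Since $o$ is arbitrary, a partition of unity will then give $\partial\in\mathcal M$.

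\smallskip
{\sc Step 1.} Fix a basis of $\calE$ near $o$ consisting of elements of $\Lieh$, and let $X,Y$ be two distinct members of it. We show that $X\wedge Y\in\mathcal W$.

Let $y$ be a function near $o$ with $Xy=0$ and $Yy\ne0$, and put $Y'=Y/(Yy)$. For every real $\tau$, the field $e^{\tau y}X$ is divergence-free. The operator
$$\Theta(\tau)V=X\wedge e^{\tau y}P(e^{-\tau y}V)=\sum_{l\ge0}\tau^l\Theta_lV$$
is a polynomial in $\tau$, and it equals $X\wedge V$ when $V$ is a section of $\calE$. By \eqref{eq:div},
$$e^{\tau y}\partial(e^{-\tau y}Y'\wedge V)=\partial(Y'\wedge V)-\tau V+\tau(Vy)Y'.$$
Apply (i) to $e^{\tau y}X$ and compose with $V\mapsto e^{-\tau y}Y'\wedge V$. As operators in $V$, we get
$$\Theta(\tau)\partial(Y'\wedge V)-\tau\Theta(\tau)V+\tau(Vy)X\wedge Y'\equiv0.$$
The coefficients of a polynomial are linear combinations of finitely many of its values, so this relation holds for each coefficient. For $l\ge1$, the coefficient of $\tau^{l+1}$ gives $\Theta_lV\equiv\Theta_{l+1}\partial(Y'\wedge V)$. By descending induction, $\Theta_l\equiv0$ for all $l\ge1$. The coefficient of $\tau$ now gives
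\begin{equation}\label{eq:key}
X\wedge PV\equiv\frac{Vy}{Yy}\,X\wedge Y.
\end{equation}
The left side does not depend on $y$. Since $\dim N\ge3$, a flow box of $X$ provides two admissible functions $y_1,y_2$ with independent differentials. Choose $V_0$ with $V_0y_1=Yy_1$ and $V_0y_2=0$. Using \eqref{eq:key} with $V=fV_0$, first for $y_1$ and then for $y_2$, we find
$$fX\wedge Y\equiv X\wedge P(fV_0)\equiv0.$$

{\sc Step 2.} Let $X\in\Lie\Lieh$, and suppose that $Y\wedge Z$, $X\wedge Y$ and $X\wedge Z$ belong to $\mathcal W$. By (ii) and \eqref{eq:div},
$$0\equiv X\wedge\partial(fY\wedge Z)=fX\wedge[Y,Z]+\dv(fY)X\wedge Z-\dv(fZ)X\wedge Y.$$
Hence $X\wedge[Y,Z]\in\mathcal W$.

First let $X$ and $Y$ run over the chosen basis, and let $Z$ run over the iterated brackets of its members. Starting from Step~1, induction on the length of $Z$ gives $X\wedge Z\in\mathcal W$ for all such $X$ and $Z$. Next let $X$ be any iterated bracket, keeping $Y$ in the basis. We already know that $X\wedge Y$ and $Y\wedge Z$ lie in $\mathcal W$, so the same induction gives $X\wedge Z\in\mathcal W$ for all iterated brackets $X$ and $Z$. These brackets span $T_oN$, which proves the claim.
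\end{proof}

\subsection{Controllability of incompressible flows}

\begin{theorem}\label{th:SDiff}
Let $N$ be a closed connected manifold with a volume form, and let $\calE\subseteq TN$ be a bracket generating sub-bundle. For every $\phi\in\SDiff N$ there is a smooth time-dependent vector field $u_t$, $t\in I$, which is divergence-free and tangent to $\calE$ for every $t$, and whose flow at time $1$ equals $\phi$.
\end{theorem}

\begin{proof}
If $\dim N\le2$, then $\calE=TN$ and any smooth path in $\SDiff N$ from the identity to $\phi$ will do. Otherwise, Lemma~\ref{lem:proj} and Proposition~\ref{prop:identity} verify the hypotheses of Theorem~\ref{th:group}, because differential operators are tame. The right logarithmic derivative of a curve of diffeomorphisms is its velocity field.
\end{proof}

\subsection{Constraints on the Fourier spectrum}
We finish with two examples in which the expansions are infinite. Let $\mathbb T^d=(\real/2\pi\mathbb Z)^d$.

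\begin{theorem}\label{th:torus}
The following statements hold.
\begin{itemize}
\item[(a)] Every element of $\Diff\mathbb T^d$ is the time-one map of a system
$$\dot x_i=\sum_{j=1}^df_{ij}(t,x_j),\qquad i=1,\dots,d,$$
with $f_{ij}\in C^\infty(I\times S^1)$.
\item[(b)] Let $\Sigma$ be a set of positive integers such that, for some $b$, every positive integer is a sum of at most $b$ elements of $\Sigma$. Then every element of $\Diff S^1$ is the time-one map of a smooth time-dependent vector field whose Fourier series contains only the frequencies $\pm n$, $n\in\Sigma$.
\end{itemize}
\end{theorem}

When $\Sigma$ consists of all positive integers, (b) is the controllability theorem for $\Diff S^1$ in \cite{GMV}. One may also take for $\Sigma$ the set of squares, which gives a distribution of infinite codimension.

\begin{proof}
In both cases the admissible fields form the image $\Lieh$ of a Fourier projection, which is bounded in every Sobolev norm. It suffices to write each trigonometric monomial of frequency $n$ as a sum of boundedly many terms $c[\ba]$, with bounded $c$ and with strings $\ba$ in $\Lieh$ of bounded length satisfying $\|\ba\|_k\le C_k(1+|n|)^k$. Indeed, order the Fourier series of $v$ by $|n|$. The terms coming from frequency $n$ have index $i\le C(1+|n|)^d$, and $\sum|\hat v(n)|(1+|n|)^k\le C_k\|v\|_{k+d}$. After normalizing the strings, this gives \eqref{eq:TG} with $r=d$.

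{\bf (a)} By symmetry, consider $g=g_1(x_1)\cdots g_d(x_d)\partial_1$, where each $g_j$ is $\cos n_jx_j$ or $\sin n_jx_j$. For $j\ne1$ we have $[g_j\partial_1,F\partial_1]=g_j(\partial_1F)\partial_1$. If $n_1\ne0$, then
$$g=\ad_{g_2\partial_1}\cdots\ad_{g_d\partial_1}(h\,\partial_1),$$
where $h(x_1)$ is the trigonometric monomial with $h^{(d-1)}=g_1$. If $n_1=0$, then $g=[\cos x_1\,\partial_1,(\sin x_1)g]$, and we are back in the previous case.

{\bf (b)} Put $e_n=e^{in\theta}\partial_\theta$, so that $[e_m,e_n]=i(n-m)e_{m+n}$. Note that $1\in\Sigma$. For $n\ge b+2$, write $n-1=n_1+\dots+n_j$ with $j\le b$ and $n_1\ge\dots\ge n_j$ in $\Sigma$. Then $n_1\ge2$. Taking the bracket of $e_{n_1}$ successively with $e_1,e_{n_2},\dots,e_{n_j}$ gives $ce_n$ with $|c|\ge1$, since the two frequencies differ at each step. The fields $e_n$ with $0\le n\le b+1$ are obtained from $e_{b+2}$, up to non-zero factors, by applying $\ad_{e_{-1}}$ repeatedly. Taking real and imaginary parts completes the proof.
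\end{proof}

\end{document}
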